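\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\mad}{mad}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{Defective colorings of sparse simple graphs with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for all $k\ge1$ and $d\ge6$, every graph with maximum average degree at most $2k-2/d$ is $k$-choosable, even online, with defect $d+7$. For $k\geq2$ the defect cannot be made smaller than $d$, so this determines the optimal defect up to an additive constant. The previous bound, due to Hendrey and Wood, was $kd-1$. We also prove that simple graphs of this density are DP-$k$-colorable with defect $O(d\log d)$, whereas multigraphs require $kd-1$.
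\end{abstract}

\section{Introduction}

\subsection{Defective Coloring}

Graphs are finite and simple unless they are called multigraphs. A vertex coloring has \emph{defect} $D$ if no vertex has more than $D$ neighbors of its own color. For $Y\subseteq V(G)$ put $e(Y)=|E(G[Y])|$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(Y)/|Y|$ over nonempty $Y$, and is $-\infty$ if $G$ has no vertices.

A basic question in this area is which bound on $\mad(G)$ guarantees a $k$-coloring with defect $D$; see the survey~\cite{Wood}. For two colors there are sharp answers in several ranges, including ranges in which the two colors have different defects~\cite{BK,BKY}. Much less is known for more colors. Havet and Sereni~\cite{HS} showed that the threshold is less than $2k$ and tends to $2k$ as $D\to\infty$. The problem is to find its distance from $2k$.

\subsection{Defective List Coloring}

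A graph is \emph{$k$-choosable with defect $D$} if, whenever each vertex is given a list of $k$ colors, it has a coloring from these lists with defect $D$. Let $M(k,D)$ be the infimum of $\mad(G)$ over the graphs $G$ without this property. Havet and Sereni~\cite{HS} proved that $M(k,D)\ge k+\frac{kD}{k+D}$. Hendrey and Wood improved this for $k\ge3$.

\medskip
\noindent{\bf Theorem A} (\cite{HW}){\bf.} {\em If $\mad(G)<2k-\frac{2k}{D+2}$, then $G$ is $k$-choosable with defect $D$.}
\medskip

Recently Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} proved that a graph with $\mad(G)<a+b$ splits into parts of maximum average degree less than $a$ and less than $b$. This had been conjectured by Nadara and Smulewicz~\cite{NS}, who settled the cases $a=1,2$. For ordinary coloring it strengthens the conclusion of Theorem~A to monochromatic components of order at most $D+1$, under the same bound on $\mad(G)$.

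These results lose an amount proportional to $k$ against the bound $2k$. The standard examples (see Section~\ref{sec:con}) lose less than $2/D$ for every $k$.

We also consider the online version of the problem. In each round one player, Lister, presents a nonempty set $T$ of uncolored vertices. The other player, Painter, gives a new color to a set $S\subseteq T$ with $\Delta(G[S])\le D$. The graph is \emph{$k$-paintable with defect $D$} if Painter can ensure that no vertex is still uncolored after being presented $k$ times. This implies $k$-choosability with defect $D$: for each color in turn, present the uncolored vertices that have it in their lists.

\subsection{Defective DP-Coloring}

DP-coloring, introduced by Dvo\v r\'ak and Postle~\cite{DP}, is another strengthening of list coloring.

\begin{definition}
A \emph{$k$-fold cover} of a multigraph $G$ consists of pairwise disjoint $k$-element sets $L(v)$, $v\in V(G)$, together with a matching between $L(u)$ and $L(v)$ for each edge $uv$. Two matched colors are said to \emph{conflict}. The multigraph is \emph{DP-$k$-colorable with defect $D$} if for every $k$-fold cover one can select a color from each $L(v)$ so that each selected color conflicts with at most $D$ other selected colors.
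\end{definition}

For $k=2$, with defect $i$ allowed for one color of each list and defect $j$ for the other, sharp bounds on the size of critical multigraphs were found by Jing, Kostochka, Ma, Sittitrai and Xu~\cite{JKMSX}. Jing, Kostochka, Ma and Xu then treated simple graphs.

\medskip
\noindent{\bf Theorem B} (\cite{JKMX}){\bf.} {\em Let $i\ge3$ and $j\ge2i+1$. Every $n$-vertex simple graph that is critical for $(i,j)$-defective DP-coloring has at least $\frac{(2i+1)n+j-i+1}{i+1}$ edges, and equality holds for infinitely many $n$.}
\medskip

Kostochka and Xu~\cite{KX} studied smaller values of $i$. The bound in Theorem~B exceeds the multigraph bound by a single edge, and the authors of~\cite{JKMX} expected simple graphs to need more edges whenever $i>0$. For general $k$, Theorem~A remains true for DP-coloring~\cite{HW}, and its bound cannot be raised for multigraphs (Proposition~\ref{prop:multi}).

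\section{Results}

Our main result removes the dependence of the defect on $k$ and is sharp up to an additive constant.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $d\ge4$ be integers with $d\ne5$. Every graph $G$ with
\[
\mad(G)\le 2k-\frac2d
\]
is $k$-paintable, and hence $k$-choosable, with defect $d+7$. For every $k\ge2$, some such graph is not $k$-colorable with defect $d-1$.
\end{theorem}

Under the same hypothesis, Theorem~A gives defect $kd-1$. In terms of the threshold, we obtain the following.

\begin{corollary}\label{cor:thr}
For all $k\ge2$ and $D\ge13$,
\[
2k-\frac{2}{D-7}\le M(k,D)\le 2k-\frac{2}{D+1}.
\]
Thus $M(k,D)=2k-2/D+O(1/D^2)$ uniformly in $k$. The same bounds hold for ordinary coloring and for painting.
\end{corollary}

Taking $d=4$ shows that for every integer $m\geq0$, graphs with $\mad(G)\le m$ are $(\lfloor m/2\rfloor+1)$-choosable with defect $11$. No smaller number of colors works with any bounded defect~\cite{HS}.

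Nadara and Smulewicz~\cite{NS} showed that $\mad(G)$ can be lowered by $2$ by deleting an induced forest. We derive Theorem~\ref{thm:main} from a statement of this kind for induced subgraphs of bounded degree. The following is a special case.

\begin{theorem}\label{thm:del}
Let $a\geq0$ and $d\ge4$ be integers with $d\neq5$. If $\mad(G)\le 2a/d$, then there is $S\subseteq V(G)$ with $\Delta(G[S])\le d+7$ and $\mad(G-S)\le 2a/d-2$.
\end{theorem}

By a different method we show that the dependence on $k$ also disappears for DP-coloring of simple graphs.

\begin{theorem}\label{thm:dp}
There is an absolute constant $C$ such that for all integers $k,d\ge1$, every simple graph $G$ with $\mad(G)\le2k-2/d$ is DP-$k$-colorable with defect $Cd\ln(2d)$.
\end{theorem}

For multigraphs the defect has to be at least $kd-1$. So with many colors, the difference between simple graphs and multigraphs studied in~\cite{JKMX} is a factor that grows linearly with $k$.

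We do not determine the optimal defect exactly. It may well be $d$ in Theorem~\ref{thm:main}, for all $d\ge1$ and $k\geq 2$. Our methods give nothing new for defects at most $10$.

Section~\ref{sec:gen} reduces the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:del} to a statement about weighted orientations, which is proved in Section~\ref{sec:proof}. Theorem~\ref{thm:dp} is proved in Section~\ref{sec:dp}, and Section~\ref{sec:con} contains the examples.

\section{A More General Setting}\label{sec:gen}

In this section and the next, fix $d\ge4$ with $d\ne5$, and let $\theta=\lfloor d/2\rfloor$. Then
\begin{equation}\label{eq:theta}
3\theta\ge d+2.
\end{equation}

\begin{definition}
A \emph{$d$-orientation} of $G$ assigns to every edge $uv$ two nonnegative integers $w(u,v)$ and $w(v,u)$ with sum $d$. The \emph{load} of a vertex $v$ is $w(v)=\sum_{u\in N(v)}w(v,u)$. For $Y\subseteq V(G)$, let $w^+(Y)$ be the sum of $w(v,u)$ over the edges $vu$ with $v\in Y$ and $u\notin Y$.
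\end{definition}

For every $Y\subseteq V(G)$ we have
\begin{equation}\label{eq:cut}
w^+(Y)=\sum_{v\in Y}w(v)-d\,e(Y).
\end{equation}
In particular, $w^+(Y)$ depends only on the loads. We will use Hakimi's theorem~\cite{Hakimi}, applied to $G$ with every edge repeated $d$ times: if $g$ is an integer-valued function and $d\,e(Y)\le\sum_{v\in Y}g(v)$ for all $Y$, then $G$ has a $d$-orientation with $w(v)\le g(v)$ for all $v$.

\begin{theorem}\label{thm:gen}
For every $d$-orientation $w$ of a graph $G$, there is a set $S\subseteq V(G)$ such that $\Delta(G[S])\le d+7$ and
\[
w^+(Y)\ge d|Y|\quad\text{for every } Y\subseteq V(G)\setminus S.
\]
\end{theorem}

To obtain Theorem~\ref{thm:del}, take a $d$-orientation with all loads at most $a$. By~\eqref{eq:cut}, every $Y\subseteq V(G)\setminus S$ then satisfies $d\,e(Y)\le(a-d)|Y|$.

The set $S$ plays the role of a kernel in the method of Bondy, Boppana and Siegel (see~\cite{AT}), except that the orientation is chosen anew in each round.

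\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For an uncolored vertex $v$, let $\ell(v)$ be $k$ minus the number of times $v$ has been presented. Define the \emph{potential} of a set $Y$ of uncolored vertices by
\[
\rho(Y)=\sum_{v\in Y}\bigl(d\,\ell(v)-1\bigr)-d\,e(Y).
\]
Initially all potentials are nonnegative, since $\mad(G)\le2k-2/d$. It suffices for Painter to preserve this, because $\rho(\{v\})\ge0$ implies $\ell(v)\ge1$.

Suppose that Lister presents $T$. By Hakimi's theorem, the subgraph induced by the uncolored vertices has a $d$-orientation $w$ with $w(v)\le d\,\ell(v)-1$ for all $v$. Let $w_T$ be its restriction to $G[T]$. Painter colors the set $S\subseteq T$ that Theorem~\ref{thm:gen} provides for $w_T$. Let $Y$ be a set of vertices that are still uncolored. Before the round, by~\eqref{eq:cut},
\[
\rho(Y)\ge w^+(Y)\ge w_T^+(Y\cap T)\ge d|Y\cap T|.
\]
The round decreases $\rho(Y)$ by exactly $d|Y\cap T|$.
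\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:proof}

We first arrange the vertices in levels. By~\eqref{eq:cut}, we may replace $w$ by any $d$-orientation with the same loads.

\begin{lemma}\label{lem:levels}
There are a $d$-orientation $w$ with the given loads and a function $h\colon V(G)\to\mathbb Z$ such that for every edge $uv$:
\begin{enumerate}
\item[(i)] if $h(u)=h(v)$, then $w(u,v)\ge\theta$ and $w(v,u)\ge\theta$;
\item[(ii)] if $h(u)=h(v)+1$, then $w(u,v)\le\theta$;
\item[(iii)] if $h(u)\ge h(v)+2$, then $w(u,v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the $d$-orientations with the given loads, choose $w$ minimizing the sum of $\max\{0,\theta-w(u,v)\}$ over all ordered pairs of adjacent vertices. Form a digraph with an arc $(u,v)$ whenever $w(u,v)>0$. Give this arc the cost
\[
c(u,v)=\mathbf 1[w(u,v)\le\theta]-\mathbf 1[w(v,u)\le\theta-1].
\]
This is the change in the sum when one unit is moved from $w(u,v)$ to $w(v,u)$.

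Moving a unit on every arc of a directed cycle preserves the loads. So no directed cycle of length at least $3$ has negative cost. By the formula for $c$, neither does a cycle of length $2$. Hence there is an integer-valued $h$ with $h(u)-h(v)\le c(u,v)$ for every arc $(u,v)$: let $h(u)$ be the least cost of a directed path starting at $u$.

Since $c\le1$, we get (iii). If $h(u)=h(v)+1$ and $w(u,v)>0$, then $c(u,v)=1$, which gives (ii). Finally, if $w(v,u)<\theta$, then $w(u,v)>\theta$ and $c(u,v)=-1$, so $h(u)\ne h(v)$. This gives (i).
\end{proof}

Fix such $w$ and $h$, and call $h(v)$ the \emph{level} of $v$. For every edge $uv$,
\begin{equation}\label{eq:up}
w(v,u)\ge\theta\ \text{ if } h(u)\ge h(v),\qquad w(v,u)\ge d-\theta\ \text{ if } h(u)>h(v).
\end{equation}

The next lemma is a standard switching argument, in the manner of Lov\'asz~\cite{Lovasz} and Favaron~\cite{Favaron}.

\begin{lemma}\label{lem:switch}
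Let $S,X\subseteq V(G)$ be disjoint, and let $\tau(u)$ be an integer for each $u\in X$. There is $S_0\subseteq X$ such that a vertex $u\in X$ belongs to $S_0$ if and only if it has fewer than $\tau(u)$ neighbors in $S\cup S_0$.
\end{lemma}

\begin{proof}
Choose $S_0$ maximizing $\sum_{u\in S_0}(\tau(u)-\frac12)-e(S\cup S_0)$, and compare with the sets obtained by adding or removing one vertex.
\end{proof}

\subsection{The procedure}

Initially all vertices are \emph{open} and $S=\emptyset$. Each vertex will be either \emph{chosen}, that is, put into $S$, or \emph{rejected}. These decisions are final.

At the moment a vertex $v$ is rejected, it \emph{sends} an amount $f(v,u)$ with $0\le f(v,u)\le w(v,u)$ to each neighbor $u$. No vertex sends anything at any other time. We will ensure that in the end
\begin{equation}\label{eq:flow}
\sum_{u\in N(v)} f(v,u)-\sum_{u\in N(v)} f(u,v)\ge d\quad\text{for every rejected } v.
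\end{equation}
Summing~\eqref{eq:flow} over $v\in Y\subseteq V(G)\setminus S$ gives $w^+(Y)\ge d|Y|$, as required.

We repeat the following step while there are open vertices. Let $i$ be the largest level of an open vertex. Let $U$ and $W$ be the sets of open vertices of levels $i$ and $i-1$, respectively. A step only chooses vertices of $U$, so all vertices chosen so far have level at least $i$. For $z\in U\cup W$, put
\[
A(z)=\{u\in U\cap N(z): w(u,z)>0\}.
\]
Give each $z\in U\cup W$ a supply of $t(z)$ \emph{tokens}, where $t(z)=3$ for $z\in U$ and $t(z)=2$ for $z\in W$. A \emph{placement} puts some of the tokens on vertices of $U$, subject to three rules.
\begin{itemize}
\item A token of $z$ may be put on a vertex of $A(z)$, or on $z$ itself if $z\in U$.
\item Each vertex of $A(z)$ holds at most one token of $z$.
\item Each vertex of $U$ holds at most $d+5$ tokens. It is \emph{full} if it holds exactly $d+5$.
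\end{itemize}
Take a placement with as many tokens as possible. The tokens are discarded at the end of the step.

\medskip
\noindent{\bf Case 1.} {\em All vertices of $U$ are full.} Reject all vertices of $U$. Each $v\in U$ sends $1$ to every $z\ne v$ whose token it holds. This is allowed because $v\in A(z)$.

\medskip
\noindent{\bf Case 2.} {\em Some vertex of $U$ is not full.} For distinct $u,u'\in U$, write $u\to u'$ if some token on $u$ can be moved to $u'$ without breaking the first two rules. Let $X$ be the set of vertices of $U$ from which a vertex that is not full can be reached by a directed path, possibly of length $0$. Then $X\neq\emptyset$.

\begin{claim}\label{clm:tokens}
{\em For every $z\in(U\cup W)\setminus X$, exactly $\min\{t(z),|A(z)\cap X|\}$ tokens of $z$ lie on $X$.}
\end{claim}

\begin{proof}
Otherwise some $u_0\in A(z)\cap X$ holds no token of $z$, and some token of $z$ is not on $X$. If this token were on $u\in U\setminus X$, then $u\to u_0$, which would give $u\in X$. So the token is not placed.

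Take a shortest path $u_0\to\dots\to u_s$ to a vertex that is not full. Move one token along each of its arcs, and put the unplaced token on $u_0$. Each $u_j$ receives a single token, which the first two rules permit it to hold, and only $u_s$ holds more tokens than before. This is a larger placement, a contradiction.
\end{proof}

Call $z\in(U\cup W)\setminus X$ \emph{thick} if $|A(z)\cap X|\ge t(z)$, and \emph{thin} otherwise. By Claim~\ref{clm:tokens}, a thick vertex $z$ has its tokens on $t(z)$ distinct vertices of $X$, which we call its \emph{holders}. A thin vertex $z$ has a token on every vertex of $A(z)\cap X$. For $u\in X$, let $a(u)$ and $b(u)$ be the numbers of tokens on $u$ that belong to thin and to thick vertices, respectively. Then
\begin{equation}\label{eq:ab}
a(u)+b(u)\le d+5.
\end{equation}

Apply Lemma~\ref{lem:switch} to $S$ and $X$ with $\tau(u)=b(u)+3$, and choose the vertices of the resulting set $S_0$. Then reject the following vertices.
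\begin{enumerate}
\item[(R1)] Each $v\in X\setminus S_0$. It has at least $b(v)+3$ chosen neighbors, and it sends $\theta$ to each of them.
\item[(R2)] Each thick $v\in U\setminus X$. It sends $\theta$ to each of its three holders.
\item[(R3)] Each open $v$ of level less than $i$ that has a neighbor $u\in S_0$ with $w(u,v)=0$. It sends $d$ to one such neighbor.
\item[(R4)] Each remaining thick $v\in W$ that has a neighbor $u\in S_0$. It sends $d-\theta$ to one such $u$, and $\theta$ to one of its two holders that is different from $u$.
\end{enumerate}
All these amounts are allowed, by~\eqref{eq:up} and, in (R3), because $w(v,u)=d$.

\medskip
Each step decides a nonempty set of vertices, namely $U$ or a superset of $X$. So the procedure terminates.

\subsection{Verification}

\begin{claim}
{\em Condition~\eqref{eq:flow} holds.}
\end{claim}

\begin{proof}
In Case~2, amounts are sent only to chosen vertices and to vertices of $X$. In Case~1, they are sent only to vertices of $U\cup W$. Hence a rejected vertex receives nothing after the step in which it is rejected.

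Before that step, a vertex $v$ can receive something only in a Case~1 step at level $h(v)+1$. There is at most one such step, and $v$ has two tokens in it. So $v$ receives at most $2$ before the step in which it is rejected. If $v$ is rejected while the current level $i$ exceeds $h(v)$, then it receives nothing at all, since a Case~1 step leaves no open vertex at its level or above.

Suppose that $v$ is rejected in Case~1 and holds $s$ of its own tokens. It sends $d+5-s$ and receives at most $3-s$ in this step. The left side of~\eqref{eq:flow} is therefore at least $(d+5-s)-(3-s)-2=d$.

Suppose that $v$ is rejected by (R1). It sends at least $(b(v)+3)\theta$. In this step it receives only from the $b(v)$ thick vertices of which it is a holder, at most $\theta$ from each. So the left side is at least $3\theta-2\ge d$, by~\eqref{eq:theta}. The same bound holds for (R2), where $v$ sends $3\theta$ and receives nothing in this step. Finally, a vertex rejected by (R3) or (R4) sends $d$ and receives nothing.
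\end{proof}

\begin{claim}
{\em At the end, $\Delta(G[S])\le d+7$.}
\end{claim}

\begin{proof}
Consider the step in which a vertex $u$ is chosen. At the end of this step, $u$ has at most $b(u)+2$ chosen neighbors, by Lemma~\ref{lem:switch}.

Let $z$ be a neighbor of $u$ that is still open at that time. We have $w(u,z)>0$, by Lemma~\ref{lem:levels}(i) if $h(z)=i$ and by (R3) if $h(z)<i$. So Lemma~\ref{lem:levels}(iii) gives $z\in U\cup W$, and $u\in A(z)$. All vertices of $X$ have been decided, so $z\notin X$. By (R2) and (R4), $z$ is not thick. Hence $z$ is thin, and $u$ holds a token of $z$.

It follows that $u$ has at most $a(u)$ open neighbors at the end of the step. By~\eqref{eq:ab}, its final degree in $G[S]$ is at most $a(u)+b(u)+2\le d+7$.
\end{proof}

This completes the proof of Theorem~\ref{thm:gen}.

\section{Proof of Theorem~\ref{thm:dp}}\label{sec:dp}

A cover cannot be processed one color at a time, so here we color one level at a time, at random. A level-by-level argument using McDiarmid's inequality also appears in~\cite{Had}, for list colorings of graphs with an excluded minor. Our levels come from the following lemma.

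\begin{lemma}[{\cite[Lemma~5]{GKKLP}}]\label{lem:BT}
If $q>\frac12\mad(G)$, then there are positive reals $c_v$ such that $\sum_{u\in N(v)}\frac{c_u}{c_u+c_v}<q$ for every vertex $v$.
\end{lemma}

We also need a counting form of the Local Lemma, in the style of Rosenfeld~\cite{Ros} and Wanless and Wood~\cite{WW}. Suppose that the vertices of a finite set receive independent random colors. A \emph{pattern} $E$ is an event that prescribes the colors on a nonempty set of vertices, its \emph{support}. We write $|E|$ for the size of the support, and $u\in E$ if $u$ lies in it.

\begin{lemma}\label{lem:LLL}
Let $\eta>0$. Suppose that a finite family of patterns satisfies
\[
\sum_{E\ni u}\Pr(E)(1+\eta)^{|E|}\le\eta\quad\text{for every vertex } u.
\]
Then with positive probability no pattern of the family occurs.
\end{lemma}

\begin{proof}
Let $p(T)$ be the probability that no pattern with support in $T$ occurs, so $p(\emptyset)=1$. We show by induction on $|T|$ that $p(T-u)\le(1+\eta)p(T)$ for all $u\in T$. Summing over the patterns $E\ni u$ with support in $T$,
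\[
p(T-u)-p(T)\le\sum_E\Pr(E)\,p(T\setminus E)\le\sum_E\Pr(E)(1+\eta)^{|E|-1}p(T-u)\le\frac{\eta}{1+\eta}\,p(T-u).\qedhere
\]
\end{proof}

\subsection{Levels and lists}

Fix a $k$-fold cover of $G$. Put $\gamma=10^{-5}$ and $\eta=10^{-4}$, and let $K$ be a sufficiently large absolute constant. Let $r$ be the least integer with $2^r\ge Kd\ln(2d)$.

Apply Lemma~\ref{lem:BT} with $k-\frac1{2d}$ in place of $q$. In this section, put $w(v,u)=c_u/(c_u+c_v)$ and $h(v)=\lfloor\log_2c_v\rfloor$. If $uv$ is an edge and $h(u)-h(v)=i\ge0$, then
\begin{equation}\label{eq:w}
2^{-i-2}\le w(u,v)\le2^{1-i}\qquad\text{and}\qquad w(v,u)\ge\tfrac13.
\end{equation}
An edge is \emph{long} if the levels of its ends differ by more than $r$, and \emph{short} otherwise. Let $P(v)$ be the set of neighbors $u$ of $v$ with $h(u)>h(v)+r$. Put
\[
m(v)=\sum_{u\in P(v)}w(u,v),\qquad \beta(v)=\sum_{u\in N(v)\setminus P(v)}w(v,u),\qquad q(v)=\lfloor\beta(v)/2\rfloor+1.
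\]
Then $\beta(v)<2q(v)$ and
\begin{equation}\label{eq:budget}
k-|P(v)|+m(v)>\beta(v)+\tfrac1{2d}.
\end{equation}
Call $v$ \emph{rigid} if $q(v)<200$, and \emph{flexible} otherwise. Call $v$ \emph{needy} if $k-|P(v)|<q(v)$. For a needy vertex we have $k-|P(v)|\le\beta(v)/2$, so~\eqref{eq:budget} gives
\begin{equation}\label{eq:needy}
m(v)>\tfrac1{2d}\qquad\text{and}\qquad -m(v)<k-|P(v)|<m(v).
\end{equation}

Let $v$ be needy. For $i>r$, let $n_i$ be the number of its neighbors of level $h(v)+i$. Call $i$ a \emph{record} if $n_i>0$ and $n_j2^{-j/2}\le n_i2^{-i/2}$ whenever $r<j<i$. Comparing each index $j$ with the last record not exceeding it, we get
\[
m(v)\le2\sum_{j>r}n_j2^{-j}\le8\sum_{i\text{ a record}}n_i2^{-i}.
\]
A record $i$ is \emph{good} if at least half of the corresponding $n_i$ neighbors are flexible. We divide the needy vertices into two types.

\medskip
\noindent{\bf Type A.} {\em The records that are not good contribute at least $m(v)/16$ to the last sum.} By~\eqref{eq:w}, the sum of $w(u,v)$ over the rigid $u\in P(v)$ is then at least $m(v)/128$.

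Distribute the total $\lceil2m(v)\rceil\le4d\,m(v)$ over these edges $uv$, in proportion to $w(u,v)$. Each edge gets at most $512d\,w(u,v)\le512d\,2^{-r}\le1$. When this is done for all $v$ of type~A, the edges with upper end $u$ get at most $512d\,\beta(u)\le204800d$ in total, as $u$ is rigid. By the integrality of flows, each $v$ of type~A can \emph{reserve} exactly $\lceil2m(v)\rceil$ edges to $P(v)$ so that every vertex is the upper end of at most $204800d$ reserved edges.

\medskip
\noindent{\bf Type B.} {\em All other needy vertices.} Here the good records contribute at least $m(v)/16$. Let $i=i(v)$ be the largest good record. Let $F(v)$ be the set of flexible neighbors of $v$ of level $h(v)+i$, and let $n=|F(v)|\ge n_i/2$. Since $i$ is a record,
\[
\sum_{r<j\le i}n_j\le7n\qquad\text{and}\qquad m(v)\le16\,n_i2^{-i/2}\sum_{j>r}2^{-j/2}\le100\,n\,2^{-(i+r)/2}.
\]
By~\eqref{eq:needy} and the choice of $r$, it follows that
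\begin{equation}\label{eq:n}
m(v)\le\gamma n\qquad\text{and}\qquad n\ge\frac{K\ln(2d)}{200}\,2^{(i-r)/2}.
\end{equation}

\medskip
We color the levels in decreasing order, level $t$ in \emph{stage} $t$. A vertex \emph{hits} a color if its own color conflicts with that color. Since $G$ is simple, a vertex hits at most one color in each list. Once $P(v)$ is colored, a color of $L(v)$ is \emph{available} if no vertex of $P(v)$ hits it, or if exactly one does and the edge to that vertex is reserved.

We need $q(v)$ available colors at $v$. If $v$ is not needy, there are at least $k-|P(v)|\geq q(v)$. If $v$ is needy, then by~\eqref{eq:budget} it is enough to have $k-|P(v)|+m(v)$ of them. For type~A this always holds, because it takes two reserved edges to make a color unavailable.

Let $v$ be of type~B, with $i$ and $n$ as above. At the start of stage $h(v)+i$, fix a set $R(v)\subseteq L(v)$ of exactly
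\[
k-|P(v)|+\sum_{r<j\le i}n_j
\]
colors that have not yet been hit. This number lies between $0$ and $8n$, by~\eqref{eq:needy} and~\eqref{eq:n}. In that stage we will ensure that
\begin{equation}\label{eq:save}
F(v)\text{ hits fewer than }(1-\gamma)n\text{ colors of }R(v).
\end{equation}
However the rest of $P(v)$ is colored, at least $k-|P(v)|+\gamma n$ colors then remain available. This is enough by~\eqref{eq:n}.

Consequently, as soon as all levels above $h(v)+r$ are colored, we can fix a set $L_1(v)$ of $q(v)$ available colors. In particular, $L_1(v)$ is known at the start of stage $t$ whenever $h(v)\ge t-r$.

\subsection{One stage}

Consider stage $t$. For a color $\alpha\in L(z)$ and a level $j$ whose lists $L_1$ are known, let $y_j(\alpha)$ be the sum of $1/q(v)$ over the neighbors $v$ of $z$ of level $j$ for which some color of $L_1(v)$ conflicts with $\alpha$.

Let $h(u)=t$ and $\alpha\in L_1(u)$. Define $y(\alpha)$ as $\sum_{j=t-r}^ty_j(\alpha)$ plus the number of vertices of levels $t+1,\dots,t+r$ that hit $\alpha$. Each short edge at $u$ contributes at most $1$ to $\sum_{\alpha\in L_1(u)}y(\alpha)$. By~\eqref{eq:w}, there are at most $2^{r+2}\beta(u)<2^{r+3}q(u)$ short edges at $u$. So the set
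\[
L_2(u)=\{\alpha\in L_1(u):y(\alpha)\le2^{r+4}\}
\]
has at least $q(u)/2$ elements. Color each $u$ of level $t$ uniformly at random from $L_2(u)$, independently. We forbid two kinds of patterns.
\begin{enumerate}
\item[(P1)] A vertex $z$ with $t\le h(z)\le t+r$ has a color $\alpha$, and $s=\lceil22y_t(\alpha)\rceil+21$ specified neighbors of $z$ of level $t$ hit $\alpha$. The support includes $z$ if $h(z)=t$. Otherwise $\alpha$ is the color that $z$ already has.
\item[(P2)] For some $v$ of type~B with $h(v)+i(v)=t$, a specified set of $a=\lceil(1-\gamma)|F(v)|\rceil$ vertices of $F(v)$ receives specified colors that conflict with $a$ distinct colors of $R(v)$.
\end{enumerate}

\begin{claim}\label{clm:LLL}
{\em For each $u$ of level $t$, each of the two kinds contributes at most $\eta/2$ to the sum in Lemma~\ref{lem:LLL}.}
\end{claim}

\begin{proof}
For (P1) we use $1+\eta\le2$. Fix $z$ and $\alpha$, and put $y=y_t(\alpha)$. The probabilities that the neighbors of $z$ of level $t$ hit $\alpha$ add up to at most $2y$. For $j\in\{s-1,s\}$ we have $j\ge8ey$, so $(4y)^j/j!\le(4ey/j)^j\le2^{-j}$.

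Given the color of $z$, the patterns with $z=u$ therefore contribute at most $2^{s+1}(2y)^s/s!\le2^{-20}$. For $z\ne u$, the patterns containing $u$ contribute at most
\[
\frac2{q(u)}\cdot2^{s+1}\frac{(2y)^{s-1}}{(s-1)!}\le\frac{8}{q(u)}\,2^{-20}.
\]
By~\eqref{eq:w}, there are at most $3\beta(u)<6q(u)$ choices of $z\ne u$. Averaging over the color of $z$, we see that the total is at most $49\cdot2^{-20}<\eta/2$.

For (P2), fix $v$ with $u\in F(v)$. Let $n=|F(v)|$, and let $N$ be the number of colors of $R(v)$ hit by $F(v)$. The vertices of $F(v)$ are flexible, so each hits a given color with probability $p\le1/100$, and $1-p\ge e^{-p/0.99}$. These probabilities add up to at most $n$ over all vertices of $F(v)$ and all colors of $R(v)$. Since $|R(v)|\le8n$, concavity gives
\[
\mathbb E N\le8n\bigl(1-e^{-1/7.92}\bigr)<0.95n.
\]
Changing one color changes $N$ by at most $1$. So McDiarmid's inequality~\cite{McD} gives $\Pr(N\ge0.98n)\le e^{-2(0.03)^2n}=e^{-0.0018n}$. By~\eqref{eq:n}, $n$ is large, and hence $a-1\ge0.98n$.

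In a pattern for $v$ that contains $u$, the vertex $u$ hits $R(v)$, which has probability at most $16n/q(u)$. Independently, the other $a-1$ vertices hit distinct colors of $R(v)$, which forces $N\ge a-1$. There are at most $\binom na\le(e/\gamma)^{\gamma n}$ possible supports. So the contribution of $v$ is at most
\[
(e/\gamma)^{\gamma n}(1+\eta)^n\,\frac{16n}{q(u)}\,e^{-0.0018n}\le\frac{e^{-n/2000}}{q(u)}.
\]
By~\eqref{eq:w}, $u$ has at most $2^{r+j+3}q(u)$ neighbors of level $t-r-j$. Using~\eqref{eq:n} and $2^r\le K(2d)^2$, we find that the total contribution of (P2) is at most
\[
8K(2d)^2\sum_{j\ge1}2^j\,(2d)^{-2^{j/2}K/400000}.
\]
This tends to $0$ as $K\to\infty$, uniformly in $d\ge1$.
\end{proof}

By Claim~\ref{clm:LLL} and Lemma~\ref{lem:LLL}, level $t$ has a coloring that avoids all the patterns. Avoiding (P2) gives~\eqref{eq:save}, so all stages can be carried out.

Finally, let a vertex $u$ receive the color $\alpha\in L_2(u)$. Since every vertex gets an available color, $\alpha$ is hit along at most $1+204800d$ long edges. Since (P1) is avoided, for $h(u)-r\le j\le h(u)$ at most $22y_j(\alpha)+21$ vertices of level $j$ hit $\alpha$. Hence $\alpha$ is hit along at most
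\[
22y(\alpha)+21(r+1)\le22\cdot2^{r+4}+21(r+1)
\]
short edges. The defect is $O(2^r)=O(d\ln(2d))$, which proves Theorem~\ref{thm:dp}.

\section{Constructions}\label{sec:con}

For $k\ge0$ and $D\ge1$, let $G_{k,D}$ be obtained from the complete $(D+1)$-ary rooted tree of height $k$ by joining every vertex to all its ancestors. This is the well-known standard example~\cite{EKKOS,Wood}. We compute its density.

\begin{proposition}\label{prop:std}
For $k,D\ge1$, the graph $G_{k,D}$ is not $k$-colorable with defect $D$, and $\mad(G_{k,D})=2k-2\varepsilon$, where
\[
\varepsilon=\frac1D-\frac{k+1}{(D+1)^{k+1}-1}.
\]
If $k\ge2$, then $\varepsilon>\frac1{D+1}$.
\end{proposition}

\begin{proof}
In a coloring with defect $D$, the color of the root is absent from one of the $D+1$ copies of $G_{k-1,D}$ below it. As $G_{0,D}$ needs one color, the first statement follows by induction on $k$.

Put $x=1/(D+1)$. Summing the series shows that
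\begin{equation}\label{eq:eps}
\varepsilon=\sum_{t=0}^ktx^t\Big/\sum_{t=0}^kx^t.
\end{equation}
Assign each edge to its lower end, with one exception: of an edge joining a leaf to its ancestor of height $t$, assign the fraction $(t-\varepsilon)x^t\in[0,1]$ to the ancestor and the rest to the leaf. A vertex of height $t\ge1$ receives $(k-t)+(t-\varepsilon)=k-\varepsilon$. By~\eqref{eq:eps}, a leaf receives $k-\sum_{t=1}^k(t-\varepsilon)x^t=k-\varepsilon$. Thus $e(Y)\le(k-\varepsilon)|Y|$ for all $Y$, with equality for the whole graph.

The right side of~\eqref{eq:eps} increases with $k$. For $k=2$ it equals $\frac{D+3}{D^2+3D+3}>\frac1{D+1}$.
\end{proof}

Taking $D=d-1$ proves the last statement of Theorem~\ref{thm:main}. The proposition also gives the upper bound in Corollary~\ref{cor:thr}, and the lower bound there is Theorem~\ref{thm:main} with $d=D-7$.

\begin{proposition}\label{prop:multi}
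For all $k\ge1$ and $D\ge0$, there is a multigraph with maximum average degree $2k-\frac{2k}{D+2}$ that is not DP-$k$-colorable with defect $D$.
\end{proposition}

\begin{proof}
Replace each edge of the star $K_{1,D+1}$ by $k$ parallel edges. The maximum average degree is $2k(D+1)/(D+2)$. For each leaf, choose the $k$ matchings so that together they join every color of the leaf to every color of the center. Then the color of the center always conflicts with the colors of all $D+1$ leaves.
\end{proof}

With $D=kd-2$, this shows that Theorem~\ref{thm:dp} fails for multigraphs with any defect below $kd-1$.

\end{document}
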